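\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global Stabilization of Traveling Waves of the Complex Ginzburg Landau Equation by Noninvasive Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Through a nonlinear stability analysis, we show that a noninvasive feedback of finite range can recover any traveling wave $Re^{iK\cdot x+i\omega t}$ of the complex Ginzburg Landau equation (CGLE) from fully developed spatio-temporal chaos. The result holds on the whole line and the whole plane, for all coefficients with a saturating cubic term. We modify the spatially shifted feedback of Lu, Yu and Harrison, for which Montgomery and Silber obtained a linear stability criterion. Our shift has length $h$, carries a phase factor, and reverses direction at the origin. No time delay is used. Every bounded initial state converges exponentially, on a region that expands at constant speed, either to the targeted wave or to zero. The basin of the wave is open and dense, and arbitrarily weak noise places any initial state in it with probability one. When the saturation coefficient satisfies $b_3\ge1/\sqrt3$ our criterion is necessary and sufficient. In one dimension it reads $h<2\pi/(1+|K|)$, and every gain $\rho>4+(1+b_1^2)/h^2$ then works, where $b_1$ is the dispersion coefficient. We also show that no feedback commuting with translations and phase rotations has these properties.
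\end{abstract}

\section{Introduction}

A pattern-forming system that needs to be controlled is usually far from the desired pattern when the control is switched on. The complex Ginzburg Landau equation (CGLE) is the standard example. It has a family of exact traveling waves, but in the Benjamin--Feir unstable regime none of them is stable, and what one observes is spatio-temporal chaos. A linear stability calculation can show that a feedback maintains one of these waves. It cannot show that the feedback will produce the wave from the chaotic state. This paper addresses the second problem.

Pyragas~\cite{Pyr} introduced feedback that compares the state of a system with its own past, and so vanishes on the targeted orbit without using a reference signal. Bleich and Socolar~\cite{BS} applied an extension of the method to waves of the one-dimensional CGLE, and Harrington and Socolar~\cite{HS} found an obstruction in two dimensions. Lu, Yu and Harrison~\cite{LYH} added a comparison with a spatially shifted state. For this combined scheme Montgomery and Silber~\cite{MS} derived a necessary and sufficient condition for linear stabilization. They found that it holds in certain tongues of parameter space, and they asked whether the feedback works when it is applied after chaos has developed. Postlethwaite and Silber~\cite{PS} carried the linear analysis to the plane. More recently Schneider, de Wolff and Dai~\cite{SWD} combined a shift, a delay and a phase factor (Schneider's ``control triple'') to stabilize spiral waves of the nearly variational equation on compact surfaces. All of these stability analyses are local.

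Other approaches do address large disturbances. Rigorous results such as those of Kalantarova and \"Ozsar\i~\cite{KO} concern bounded domains, and drive the solution to zero or to a prescribed reference solution. Aranson, Levine and Tsimring~\cite{ALT} proposed stabilizing one defect, which then acts as a wave source and sweeps the chaos away. Hu {\it et al.}~\cite{Hu} showed that a strong drift lets a single injected signal control a large system, and Papoff and Zambrini~\cite{PZ} showed that a one-sided shift can make instabilities convective. We borrow the idea of sweeping from these three papers, and the phase factor from the control triple.

Our goal is to replace the linear criterion of~\cite{MS} by a global nonlinear one that can be met by every wave. This is impossible for the original feedback, so we alter it. Each point is compared with the point a distance $h$ closer to the origin, which turns the origin into a source. We prove that the whole solution locks to the cell at the origin, and that this cell selects the targeted wave if $h$ is short enough. The proof applies to all bounded initial data. It covers the homogeneous oscillation and the resonant waves that are shown in~\cite{MS} to be beyond the reach of the original scheme. We know of no earlier proof that a feedback of this noninvasive type makes a traveling wave attract a dense set of initial states on an unbounded domain.

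Section~\ref{sec:back} describes the feedback and defines global stabilization. Section~\ref{sec:non} contains the nonlinear analysis and our main result, Theorem~\ref{th:main}. In section~\ref{sec:lin} we prove linear stability at all perturbation wavenumbers, and explain why the original scheme had to be changed. Section~\ref{sec:con} summarizes the results and their limitations.

\section{Background and Problem Formulation}
\label{sec:back}

We write the CGLE with feedback $F$ as
\begin{equation}
\partial_tA=A+(1+ib_1)\nabla^2A-(b_3-i)|A|^2A+F,\qquad x\in\R^d,
\label{cgl}
\end{equation}
where $b_1\in\R$ and $b_3>0$. For $d=1,2$ we assume nothing more. For $d\ge3$ we assume throughout that $(d-2)|b_1|<2\sqrt{d-1}$, which is the classical condition for global regularity~\cite{DGL}. The traveling waves are
\[
A_{TW}=Re^{iK\cdot x+i\omega t},\qquad R^2=\frac{1-|K|^2}{b_3},\qquad\omega=R^2-b_1|K|^2,\qquad|K|<1.
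\]

The feedback analyzed in~\cite{MS}, for $d=1$, is
\begin{equation}
F=\rho[A(x+\Delta x,t)-A(x,t)]+\gamma[A(x,t)-A(x,t-\Delta t)],
\label{old}
\end{equation}
with $\Delta x=2\pi/K$ and $\Delta t=2\pi/|\omega|$. Let $j(Q)$ be the leading eigenvalue at perturbation wavenumber $Q$ when $\gamma=0$. Theorem~1 of~\cite{MS} states that, for fixed $\rho\ge0$, some $\gamma$ makes the wave linearly stable exactly when the system
\[
\nu+\sin\nu=\Delta t\im j(Q),\qquad1-\cos\nu=\Delta t\re j(Q)
\]
has no real solution with $Q>0$, and that $\gamma=-1/\Delta t$ then works.

To define our feedback we use the smooth step
\[
\chi(r)=\frac{e^{-1/r}}{e^{-1/r}+e^{-1/(1-r)}}\quad(0<r<1),
\]
with $\chi=0$ for $r\le0$ and $\chi=1$ for $r\ge1$. It satisfies $\chi(r)+\chi(1-r)=1$, and each of its positive powers is Lipschitz. For a shift $h>0$ and a gain $\rho>0$ we set
\begin{equation}
F=\rho\sum_{j=1}^d\chi\Big(\frac{|x_j|}h\Big)\Big[e^{iK_jh\sgn x_j}A\big(x-h\sgn(x_j)\mathbf e_j,t\big)-A(x,t)\Big],
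\label{new}
\end{equation}
where the $\mathbf e_j$ are the coordinate vectors. This feedback is linear and autonomous, and it vanishes on every phase shift of $A_{TW}$. It does not involve $R$ or $\omega$. If $d=1$ and $h=\Delta x>0$, it agrees for $x\le-h$ with the spatial term of~\eqref{old}.

Initial data are taken in the space $X$ of bounded, uniformly continuous complex functions on $\R^d$, with the supremum norm. We call the wave {\it globally stabilized} if the following three properties hold.
\begin{itemize}
\item[(G1)] There are $s,\delta>0$ such that for each $A_0\in X$ the solution exists for all $t\ge0$ and
\[
\sup_{|x|\le st}\big|A(x,t)-z_\infty e^{iK\cdot x+i\omega t}\big|=O(e^{-\delta t}),
\]
where the constant $z_\infty$ satisfies $|z_\infty|=R$ or $z_\infty=0$. The {\it basin} $\cB$ is the set of $A_0$ with $|z_\infty|=R$.
\item[(G2)] If a bounded sequence $A_0^n\in X$ converges locally uniformly to $A_0\in\cB$, then $A_0^n\in\cB$ for large $n$, and $\sup_{t\ge0}|A^n(x,t)-A(x,t)|\to0$ locally uniformly in $x$.
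\item[(G3)] Let $\varphi_n\in X\cap L^2$ satisfy $\sum\|\varphi_n\|_\infty<\infty$ and have dense real span in $L^2(\R^d;\mathbb C)$. Let $\xi_n$ be independent and uniform on $[-1,1]$. Then for every $A_0\in X$, we have $A_0+\sum\xi_n\varphi_n\in\cB$ with probability one.
\end{itemize}
By (G2) the basin is open and the wave is Lyapunov stable on bounded regions. By (G3) the basin is dense, since the $\varphi_n$ may be scaled down at will. Some exceptional data are unavoidable, because $A=0$ remains a solution under any linear feedback. Property (G3) is in the spirit of prevalence~\cite{HSY}.

The cubic term $G(z)=(b_3-i)|z|^2z$ enters our criterion through the number
\[
\kappa=\max\Big\{0,\ \frac1{3b_3}-b_3\Big\}.
\]
Thus $\kappa=0$ exactly when $b_3\ge1/\sqrt3$. In that case the next lemma is the known monotonicity of $G$; see Okazawa and Yokota~\cite{OY}.

\begin{lemma}
\label{l:cubic}
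For all complex $z,y$, we have $\re\big[\bar y\,(G(z+y)-G(z))\big]\ge-\kappa|z|^2|y|^2$.
\end{lemma}

\begin{proof}
The case $z=0$ is clear. Otherwise scale and rotate so that $z=1$, and write $y=re^{i\phi}$. The left side equals $r^2$ times
\begin{multline*}
b_3(3\cos^2\phi+\sin^2\phi+3r\cos\phi+r^2)-2\cos\phi\sin\phi-r\sin\phi\\
=b_3\Big(r+\frac{3b_3\cos\phi-\sin\phi}{2b_3}\Big)^2+\frac{3b_3}4\Big(\cos\phi-\frac{\sin\phi}{3b_3}\Big)^2+\Big(b_3-\frac1{3b_3}\Big)\sin^2\phi,
\end{multline*}
and this is at least $-\kappa$.
\end{proof}

\section{Nonlinear Stability Analysis}
\label{sec:non}

\subsection{Preliminaries}

Put $A=Be^{iK\cdot x+i\omega t}$, $\alpha=1+ib_1$ and $\nabla_K=\nabla+iK$. Then~\eqref{cgl} with~\eqref{new} becomes
\begin{equation}
\partial_tB=\cL B-G(B)+\rho\sum_{j=1}^d(M_j-1)B,\qquad\cL=1-i\omega+\alpha\nabla_K^2.
\label{B}
\end{equation}
The wave is now the constant $B=R$, and $\cL1=(b_3-i)R^2$. The operator $M_j$ applies, in the variable $x_j$, the one-dimensional operator
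\[
Mu(x)=\Lambda(x)u(x)+(1-\Lambda(x))\,u(x-h\sgn x),\qquad\Lambda(x)=1-\chi(|x|/h).
\]
The function $\Lambda$ is supported in $[-h,h]$, and $\sum_{n\in\Z}\Lambda(x+nh)=1$. Since $Mu(x)$ is a convex combination of values of $u$, for $p\ge2$ we have
\begin{equation}
p\re\big[|u|^{p-2}\bar u\,(Mu-u)\big]\le|Mu|^p-|u|^p\le M|u|^p-|u|^p.
\label{convex}
\end{equation}
The adjoint of $M$ with respect to Lebesgue measure is
\begin{equation}
M^*\psi(x)=\psi(x+h\sgn x)+\Lambda(x)\big[\psi(x)+\psi(x-h\sgn x)\big].
\label{adj}
\end{equation}

We need two more one-dimensional operators,
\[
Pu(x)=\sum_{n}\Lambda(x+nh)u(x+nh),\qquad Du(x)=u(x+h/2)-u(x-h/2).
\]
The first is a projection onto $h$-periodic functions. It uses only the values of $u$ on $[-h,h]$, and $Mu=Pu$ on that interval. Hence $PM=P$. Direct substitution also gives $DM=\widetilde MD$, where
\[
\widetilde Mu(x)=\chi\Big(\frac{|x|}h-\frac12\Big)\,u(x-h\sgn x).
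\]
These two identities drive the analysis. The feedback leaves the periodic part $Pu$ alone, and it transports the deviation from periodicity $Du$ outward.

In $d$ dimensions $D_j$ acts on $x_j$, and we write $\Lambda(x)=\prod_k\Lambda(x_k)$ and $\Omega=[-h,h]^d$. We define $P$ by the same formula with $n\in\Z^d$, so that $P(M_j-1)=0$ for each $j$.

Outward transport appears as damping in a decaying weight. Let $N=100(d-1)$, $w_\ell(r)=e^{-\ell|r|/h}$ and $\nu_\ell=w_\ell+N\Lambda$. Define
\[
\mu_0(x)=\prod_k\nu_{3/4}(x_k),\qquad\mu_j(x)=w_1(x_j)\prod_{k\ne j}\nu_1(x_k)\quad(1\le j\le d).
\]
With $|x|_1=\sum|x_k|$, these weights are comparable to $e^{-3|x|_1/4h}$ and $e^{-|x|_1/h}$ respectively. They satisfy $|\nabla\mu|\le2a\mu$, where
\[
2a=\sqrt d\,\max\big\{1/h,\ \|\nu_1'/\nu_1\|_\infty,\ \|\nu_{3/4}'/\nu_{3/4}\|_\infty\big\}.
\]
In particular $a=1/(2h)$ when $d=1$. We write $\langle y,\tilde y\rangle_\mu=\re\int\mu\bar y\tilde y$, with norm $\|\cdot\|_\mu$, and abbreviate the subscript $\mu_j$ to $j$.

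\begin{lemma}
\label{l:damp}
For $y\in X$ and $1\le j\le d$,
\begin{align}
\Big\langle D_jy,\ D_j\sum_k(M_k-1)y\Big\rangle_j&\le-\tfrac14\|D_jy\|_j^2,\label{dampD}\\
\Big\langle y,\ \sum_k(M_k-1)y\Big\rangle_0&\le-\tfrac14\|y\|_0^2+C\|y\|_{L^2(\Omega)}^2.\label{dampy}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\int w_1|\widetilde Mu|^2\le e^{-1}\int w_1|u|^2$ in one variable. After a change of variables the left side is $\int\tilde w|u|^2$, where $\tilde w$ is even and equals $e^{-1}w_1$ for $|x|>h/2$. For $0\le x\le h/2$ put $\tau=\chi(\frac12-\frac xh)\le\frac12$. Then
\[
\tilde w(x)=(1-\tau)^2w_1(x+h)+\tau^2w_1(x-h)\le e^{-1}w_1(x)\big[(1-\tau)^2+3\tau^2\big]\le e^{-1}w_1(x).
\]
So the term $k=j$ in~\eqref{dampD} is at most $\frac12(e^{-1}-1)\|D_jy\|_j^2$.

By~\eqref{adj}, $M^*\Lambda=\Lambda$ and $M^*w_\ell\le e^{-\ell}w_\ell+2\Lambda$. Hence $M^*\nu_\ell\le e^{-\ell}\nu_\ell$ outside $[-h,h]$, and for $d\ge2$ we have $M^*\nu_\ell\le(1+2/N)\nu_\ell$ everywhere. For $k\ne j$ the operators $M_k$ and $D_j$ commute. By~\eqref{convex} with $p=2$, each such term is therefore at most $N^{-1}\|D_jy\|_j^2$. These terms total at most $0.01\|D_jy\|_j^2$, which proves~\eqref{dampD}.

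The left side of~\eqref{dampy} is at most $\frac12\int|y|^2\sum_k(M_k^*\mu_0-\mu_0)$. Outside $\Omega$ some $|x_k|$ exceeds $h$, so the coefficient of $\mu_0|y|^2$ is at most $\frac12(e^{-3/4}-1)+0.01<-\frac14$. Inside $\Omega$ it is bounded.
\end{proof}

To overcome the nonlinearity with a large gain, we need a bound on solutions that does not grow with the gain. We obtain it by combining the standard $L^p$ and local energy estimates~\cite{DGL,Mielke} with a maximum principle over a family of cutoffs. Take $p=2$ if $d=1$. If $d\ge2$, take $p>d$ with $(p-2)|b_1|<2\sqrt{p-1}$, as our assumptions allow. Let $\|\cdot\|_{p,ul}$ be the supremum of the $L^p$ norms over all unit cubes.

\begin{lemma}
\label{l:bound}
Every solution of~\eqref{B} with data in $X$ exists for all $t\ge0$. There is a constant $m$, depending only on $d,h,b_1,b_3$, such that $\|B(t)\|_{p,ul}\le m$ for $t\ge1$. For each $\tau>0$, the function $B$ and its first two spatial derivatives are bounded on $t\ge\tau$, uniformly in the initial data.
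\end{lemma}

\begin{proof}
The operators $M_j$ are bounded on $X$ and have smooth coefficients. Local existence, smoothing and $C^1$ dependence on the data are therefore standard~\cite[Ch.~3]{Henry}.

In one variable let $\Lambda_n=\Lambda(\cdot-nh)$. Formula~\eqref{adj} gives $M^*\Lambda_n=\Lambda_{n-\sgn n}$ for $|n|\ge2$, and
\[
M^*\Lambda_{\pm1}=\Lambda(x)\big[\Lambda(x\mp h)+\chi(1\pm x/h)\big],\qquad M^*M^*\Lambda_{\pm1}=M^*\Lambda_0=\Lambda_0.
\]
Let $\Psi$ be the set of products $\psi(x)=\prod_k\psi_k(x_k)$ in which each factor is some $\Lambda_n$ or $M^*\Lambda_{\pm1}$. This set is closed under every $M_j^*$, and it is finite up to translation. Each $\psi^{1/(p+2)}$ is Lipschitz with compact support. Hence $\psi+|\nabla\psi|^2/\psi\le C\psi^{p/(p+2)}$, uniformly on $\Psi$.

Let $E_\psi=\int\psi|B|^p=\int\psi|A|^p$. Write $\bar A\nabla A=|A|(U+iV)$ with $U,V$ real. Then
\[
\re\big[\alpha\nabla(|A|^{p-2}\bar A)\cdot\nabla A\big]=|A|^{p-2}\big[(p-1)|U|^2+|V|^2-b_1(p-2)U\cdot V\big],
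\]
and the form in brackets is positive definite by the choice of $p$. Integrating by parts, absorbing the cross term and using~\eqref{convex}, we get
\[
\dot E_\psi\le C\int\Big(\psi+\frac{|\nabla\psi|^2}\psi\Big)|B|^p-pb_3\int\psi|B|^{p+2}+\rho\sum_j(E_{M_j^*\psi}-E_\psi).
\]
The inequalities of H\"older and Young now give
\[
\dot E_\psi\le C_1-C_2E_\psi^{1+2/p}+\rho\sum_j(E_{M_j^*\psi}-E_\psi),
\]
with $C_1,C_2>0$ independent of $\psi$, $\rho$ and $K$.

For large $C_3$ the function $E_*(t)=C_3(1+t^{-p/2})$ satisfies $\dot E_*\ge C_1-C_2E_*^{1+2/p}$. Put $g(t)=\sup_\psi(E_\psi-E_*)_+$, which is locally bounded and vanishes for small $t$. Whenever $E_\psi>E_*$ we have $\frac d{dt}(E_\psi-E_*)\le\rho d\,g$. Thus $g(t)\le\rho d\int_0^tg$, and so $g=0$. Since the translates of $\Lambda$ form a partition of unity, $\|B(t)\|_{p,ul}\le m\max\{1,t^{-1/2}\}$ as long as the solution exists.

The Gaussian kernel gives $\|e^{t\cL}u\|_\infty\le Ct^{-d/2r}\|u\|_{r,ul}$ for $0<t\le1$ and $r\ge1$. Also $\|G(B)\|_{p/2,ul}\le C\|B\|_{p,ul}^2\|B\|_\infty$. So for $t_0>0$ and $t_0<t\le t_0+1$, Duhamel's formula yields
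\[
\|B(t)\|_\infty\le C(t-t_0)^{-d/2p}+C\int_{t_0}^t(t-t')^{-d/p}\|B(t')\|_\infty\,dt'.
\]
Here $C$ depends on $\rho$ and on a lower bound for $t_0$, but not on the data. Since $d/p<1$, the singular Gronwall inequality~\cite[Lemma 7.1.1]{Henry} gives $\|B(t)\|_\infty\le C(t-t_0)^{-d/2p}$. This proves global existence and the uniform bound. Parabolic smoothing bounds the derivatives.
\end{proof}

The next lemma fixes the required gain. We write $C_b^2$ for the functions with bounded continuous derivatives up to second order.

\begin{lemma}
\label{l:gain}
There is a number $\rho_0$, depending only on $d,h,b_1,b_3$, with the following property. Let $\rho>\rho_0$ and $\sigma=(\rho-\rho_0)/8$. Then there is $\eta>0$ such that
\begin{equation}
\langle y,\cL y\rangle_\mu+\kappa\int\mu|B|^2|y|^2-\frac\rho4\|y\|_\mu^2\le-\sigma\|y\|_\mu^2-\eta\|\nabla y\|_\mu^2
\label{gain}
\end{equation}
whenever $y\in C_b^2$, $\|B\|_{p,ul}\le m$, and $\mu$ is a positive integrable weight with $|\nabla\mu|\le2a\mu$. If $d=1$ and $\kappa=0$, one may take $\rho_0=4+(1+b_1^2)/h^2$.
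\end{lemma}

\begin{proof}
Integration by parts gives
\[
\langle y,\cL y\rangle_\mu\le\|y\|_\mu^2-\|\nabla_Ky\|_\mu^2+2a|\alpha|\,\|y\|_\mu\|\nabla_Ky\|_\mu.
\]
If $\kappa=0$, set $\rho_0=4(1+a^2|\alpha|^2)$.

Suppose $\kappa>0$. On a unit cube, $\int|B|^2|y|^2\le m^2\|y\|^2_{L^{2p/(p-2)}}$, where the exponent is $\infty$ if $p=2$. Because $p>d$, the space $H^1$ of the cube embeds compactly in $L^{2p/(p-2)}$. Also $\mu$ varies by a bounded factor on the cube. Applying Ehrling's inequality to $ye^{iK\cdot x}$ and summing over cubes gives
\[
\kappa\int\mu|B|^2|y|^2\le\tfrac12\|\nabla_Ky\|_\mu^2+C_0\|y\|_\mu^2,
\]
with $C_0$ depending only on $d,h,b_1,b_3$. Set $\rho_0=4(1+2a^2|\alpha|^2+C_0)$.

In either case, Young's inequality bounds the first two terms of~\eqref{gain} by
\[
\big(\rho_0/4+O(\eta)\big)\|y\|_\mu^2-2\eta\|\nabla_Ky\|_\mu^2
\]
for small $\eta$. Since $2|\nabla_Ky|^2\ge|\nabla y|^2-2|y|^2$ and $\rho/4=\rho_0/4+2\sigma$, the claim follows.
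\end{proof}

From now on $C$ and $\delta$ denote positive constants that may change from line to line. They may depend on $\rho$ and $K$, but not on time or on the initial data. For $h$-periodic functions, $\|\cdot\|$ without a subscript is the root mean square over a period cell.

\begin{lemma}
\label{l:P}
For $y\in C_b^2$,
\[
\|y-Py\|_{L^2(\Omega)}+\|\cL Py-P\cL y\|\le C\sum_j\|D_jy\|_{H^1(\Omega)}.
\]
\end{lemma}

\begin{proof}
For $x\in[0,h]^d$, only the points $x+nh$ with $n\in\{0,-1\}^d$ contribute to $Py(x)$. Any two of them are joined by at most $d$ coordinate steps of length $h$ inside $\Omega$. So differences of $y$ or $\nabla_Ky$ between these points are sums of values of $\pm D_jy$ or $\pm\nabla_KD_jy$ in $\Omega$. As $Py(x)$ is a convex combination of the values of $y$ at these points, the first term is bounded as claimed. For the second term,
\[
(\cL Py-P\cL y)(x)=\alpha\sum_n\big(2\nabla\Lambda\cdot\nabla_Ky+y\nabla^2\Lambda\big)(x+nh).
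\]
The sums of $\nabla\Lambda(x+nh)$ and of $\nabla^2\Lambda(x+nh)$ over $n$ vanish. Hence only such differences occur here as well.
\end{proof}

\subsection{Main Stability Results}

The feedback~\eqref{new} cannot distinguish $K$ from the wavevectors $K+2\pi n/h$. Our criterion concerns the length of the shortest of these competitors,
\[
q=\min_{n\in\Z^d\setminus\{0\}}\big|K+2\pi n/h\big|.
\]
We state the main result now and prove it after Lemmas~\ref{l:lock}--\ref{l:dense}.

\begin{theorem}
\label{th:main}
Consider the CGLE~\eqref{cgl} with the feedback~\eqref{new}, and let $|K|<1$.
\begin{itemize}
\item[(a)] If $q^2>1+\kappa R^2$, the wave is globally stabilized for every $\rho>\rho_0$. In (G1) one may take $s=(\rho-\rho_0)h/(8\sqrt d)$.
\item[(b)] If $q\le1$, the wave is not globally stabilized for any $\rho$.
\end{itemize}
In particular, for $b_3\ge1/\sqrt3$ the wave can be globally stabilized if and only if $q>1$. If also $d=1$, this condition is
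\[
h<\frac{2\pi}{1+|K|},
\]
and when it holds every $\rho>4+(1+b_1^2)/h^2$ works.
\end{theorem}

{\bf Remark 1}: The criterion does not involve $b_1$. Moving deeper into the Benjamin--Feir unstable regime at fixed $b_3$ affects only the gain.

{\bf Remark 2}: The shift is free, so the criterion can always be met. This gives the following corollary.

\begin{corollary}
\label{cor}
Let $h=2\pi/(1+\max\{1,1/(\sqrt3\,b_3)\})$ and $\rho>\rho_0$. With this one shift and this one gain, every traveling wave, including $K=0$, is globally stabilized by the corresponding choice of phase factors in~\eqref{new}.
\end{corollary}

\begin{proof}
We have $q\ge2\pi/h-|K|>\max\{1,1/(\sqrt3\,b_3)\}=\sqrt{1+\kappa/b_3}$ and $R^2\le1/b_3$. The number $\rho_0$ does not depend on $K$.
\end{proof}

For instance, take $d=1$ and $(b_1,b_3)=(2.5,2)$, a case for which~\cite{MS} reports tongues of linear stability. Then $h=\pi$ and $\rho=5$ globally stabilize every wave.

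The first step of the proof shows that all solutions become $h$-periodic. It holds for every $h$.

\begin{lemma}
\label{l:lock}
Let $\rho>\rho_0$ and $s=\sigma h/\sqrt d$. For $t\ge1$ the periodic function $v=PB$ satisfies
\begin{gather}
\sup_{|x|\le st}|B-v|\le Ce^{-\delta t},\label{lock}\\
\partial_tv=\cL v-G(v)+g,\qquad\|g\|\le Ce^{-\delta t}.\label{v}
\end{gather}
\end{lemma}

\begin{proof}
Apply $D_j$ to~\eqref{B} and pair the result with $D_jB$ in the weight $\mu_j$. Use Lemma~\ref{l:cubic} with $z=B(x-h\mathbf e_j/2)$, followed by~\eqref{dampD} and~\eqref{gain}. For $t\ge1$ this gives
\[
\tfrac12\tfrac d{dt}\|D_jB\|_j^2\le-\sigma\|D_jB\|_j^2,
\]
so $\|D_jB\|_j^2\le Ce^{-2\sigma t}$. On the ball $|x|\le st+h\sqrt d$ we have $\mu_j\ge e^{-\sigma t}/C$. The squared $L^2$ norm of $D_jB$ on this ball is therefore at most $Ce^{-\sigma t}$. Interpolation with the derivative bounds of Lemma~\ref{l:bound} shows that $|D_jB|+|\nabla D_jB|\le Ce^{-\delta t}$ there.

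A point with $|x|\le st$ is joined to each point $x+nh\in\Omega$ by at most $Ct$ coordinate steps within the ball. Summing the differences proves~\eqref{lock}, with a smaller $\delta$.

Finally, apply $P$ to~\eqref{B}. The feedback drops out, and $PG(v)=G(v)$. Thus
\[
g=(P\cL B-\cL PB)-P\big(G(B)-G(v)\big),
\]
and Lemmas~\ref{l:bound} and~\ref{l:P} give the bound in~\eqref{v}.
\end{proof}

Next, diffusion makes $v$ spatially constant. This is the mechanism found by Conway, Hoff and Smoller~\cite{CHS} for reaction--diffusion systems on small domains.

\begin{lemma}
\label{l:ode}
If $\rho>\rho_0$ and $q^2>1+\kappa R^2$, then (G1) and (G2) hold.
\end{lemma}

\begin{proof}
Write $v=z+u$, where $z(t)$ is the mean of $v$. On the Fourier mode $e^{2\pi in\cdot x/h}$ the real part of $\cL$ is $1-|K+2\pi n/h|^2$. This equals $b_3R^2$ for $n=0$, and is at most $1-q^2<0$ otherwise. By~\eqref{v} and Jensen's inequality,
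\[
\tfrac12\tfrac d{dt}\|v\|^2\le b_3(R^2-\|v\|^2)\|v\|^2+Ce^{-\delta t}.
\]
So for each $\epsilon>0$ we have $|z|^2\le\|v\|^2\le R^2+\epsilon$ after a time that is independent of the data. Since $u$ is orthogonal to the constant $G(z)$, Lemma~\ref{l:cubic} gives
\[
\tfrac12\tfrac d{dt}\|u\|^2\le(1-q^2+\kappa|z|^2)\|u\|^2+Ce^{-\delta t}.
\]
Taking $\epsilon$ small, we conclude that $u$ decays exponentially in mean square. By interpolation it does so uniformly. With~\eqref{lock} and the mean of~\eqref{v}, we obtain fixed constants $C_*,\delta$ such that for $t\ge1$
\begin{equation}
\sup_{|x|\le st}|B-z|\le C_*e^{-\delta t},\qquad\big|\dot z-(b_3-i)(R^2-|z|^2)z\big|\le C_*e^{-\delta t}.
\label{ode}
\end{equation}

Let $r=|z|$ and $\beta=\frac34b_3R^2$. Choose $t_*\ge1$ with $(2C_*/\beta)e^{-\delta t_*}<R/2$. If $r(t)\le(2C_*/\beta)e^{-\delta t}$ for all $t\ge t_*$, then (G1) holds with $z_\infty=0$.

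Otherwise, note that $\dot r\ge\beta r/2$ whenever $(2C_*/\beta)e^{-\delta t}\le r\le R/2$. So $r(T)\ge R/2$ at some time $T\ge t_*$, and $r$ stays at least $R/2$ after any such time. For almost every $t\ge T$,
\[
\tfrac d{dt}|r-R|\le-\beta|r-R|+C_*e^{-\delta t},\qquad|\dot z|\le C|r-R|+C_*e^{-\delta t}.
\]
Hence $z$ converges exponentially, at a rate independent of the data, to a point of modulus $R$. This proves (G1). Integrating these inequalities and using~\eqref{ode} also gives
\begin{equation}
|B(x,t)-z(T)|\le C\big(|r(T)-R|+e^{-\delta T}\big)\qquad(t\ge T,\ |x|\le sT).
\label{tail}
\end{equation}

Now let $B^n$ and $B$ be the solutions in (G2). They are uniformly bounded, by local existence and Lemma~\ref{l:bound}. Duhamel's formula and Gronwall's inequality in the norm $\sup_xe^{-|x|}|\cdot|$ show that $B^n\to B$ locally uniformly in $x$, uniformly on each interval $[0,T]$. Take $T\ge t_*$ so large that $|z(T)|>R/2$. Then $|z^n(T)|>R/2$ for large $n$, so $A_0^n\in\cB$. Applying~\eqref{tail} to both solutions gives
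\[
\limsup_{n\to\infty}\ \sup_{t\ge0,\ |x|\le sT}|B^n-B|\le2C\big(|r(T)-R|+e^{-\delta T}\big).
\]
Letting $T\to\infty$ proves (G2).
\end{proof}

It remains to show that convergence to zero is exceptional. The usual stable manifold theorem does not apply, because a solution with $z_\infty=0$ may stay large at great distances. We use instead a cone condition, of the kind familiar from inertial manifolds~\cite{MPS}. Let $H=L^2(\mu_0\,dx)$, and let $S_t$ be the flow of~\eqref{B} on $X$. For $\epsilon>0$ and $T\ge1$ define the closed set
\[
\cZ_T=\big\{B_0\in X:\ |S_tB_0(x)|^2\le\epsilon\,e^{|x|_1/8h}\ \text{ for all $x$ and all $t\ge T$}\big\}.
\]
Since solutions are bounded, any data with $z_\infty=0$ lie in $\cZ_T$ for some integer $T$.

\begin{lemma}
\label{l:cone}
Let $\rho>\rho_0$ and $q>1$. There are $\epsilon>0$ and a continuous quadratic form $\Phi$ on $H$, with $\Phi(1)>0$, such that $\Phi(S_T\tilde B_0-S_TB_0)\le0$ whenever $T\ge1$ and $B_0,\tilde B_0\in\cZ_T$.
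\end{lemma}

\begin{proof}
Let $y=\tilde B-B$ be the difference of the solutions, and write $Py=\zeta+u$ with $\zeta$ the mean. Put
\[
Y=\|y\|_0^2,\qquad W=\sum_j\|D_jy\|_j^2,\qquad W_1=W+\sum_j\|\nabla D_jy\|_j^2.
\]
For $t\ge T$ we have $|G(\tilde B)-G(B)|\le C\epsilon e^{|x|_1/8h}|y|$. Since $e^{|x|_1/4h}\mu_j\le C\mu_0$, it follows that
\[
\|P(G(\tilde B)-G(B))\|^2+\sum_j\|D_j(G(\tilde B)-G(B))\|_j^2\le C\epsilon^2Y.
\]
Let $\lambda_0=\min\{1-|K|^2,\,q^2-1\}$. For $t\ge T$, with one constant $C$ independent of $\epsilon$ and $T$,
\begin{align*}
\tfrac d{dt}\big(|\zeta|^2-\|u\|^2\big)&\ge\lambda_0\|Py\|^2-C(W_1+\epsilon^2Y),\\
\dot W&\le-W_1/C+C\epsilon^2Y,\\
\dot Y&\le-2\sigma Y+C(\|Py\|^2+W_1).
\end{align*}
For the first inequality, apply $P$ to the equation for $y$. The operator $\cL$ contributes at least $2\lambda_0\|Py\|^2$, and the remaining terms are bounded by Lemma~\ref{l:P} and Young's inequality. The second follows from~\eqref{dampD} and from~\eqref{gain} with $B=0$, treating the cubic terms as a forcing. The third follows from Lemma~\ref{l:cubic}, \eqref{dampy}, \eqref{gain} and Lemma~\ref{l:P}.

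Define $\Phi(y)=|\zeta|^2-\|u\|^2-\epsilon_1Y-\Gamma W$. First choose $\epsilon_1>0$ with $C\epsilon_1\le\lambda_0/2$ and $\epsilon_1\int\mu_0<1$, so that $\Phi(1)>0$. Next put $\Gamma=C^2(1+\epsilon_1)$. Finally choose $\epsilon$ with $C(1+\Gamma)\epsilon^2\le2\sigma\epsilon_1$. The three inequalities combine to give
\[
\tfrac d{dt}\Phi(y)\ge\tfrac12\lambda_0\|Py\|^2\ge\tfrac12\lambda_0\Phi(y)\qquad(t\ge T).
\]
If $\Phi(y(T))$ were positive, $\Phi(y(t))$ would be unbounded, contradicting Lemma~\ref{l:bound}.
\end{proof}

To carry this information back to $t=0$ we use the backward uniqueness theorem of Lions and Malgrange~\cite{LM}, in the following form. Suppose that $\psi\in H^1(t_1,t_2;L^2)\cap L^2(t_1,t_2;H^2)$ satisfies $\|\partial_t\psi-\nabla^2\psi\|_{L^2}\le C\|\psi\|_{H^1}$ for almost every $t$. If $\psi(t_2)=0$, then $\psi\equiv0$. Deducing dense range from backward uniqueness is a standard step; compare~\cite[Sec.~7.3]{Henry}.

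\begin{lemma}
\label{l:dense}
For $B_0\in X$ and $T>0$, the derivative $S_T'(B_0)$ extends to a bounded real-linear operator on $H$ with dense range.
\end{lemma}

\begin{proof}
Multiplication by $\prod_k\operatorname{sech}(3x_k/8h)$ is an isomorphism from $H$ to $L^2$. It turns the linearization of~\eqref{B} along the solution into
\[
\partial_ty=\alpha\nabla^2y+\mathcal V(t)y.
\]
Here $\mathcal V(t)$ is a first-order operator with smooth bounded coefficients plus a bounded operator. Both $\mathcal V(t)$ and its real adjoint are bounded from $H^1$ to $L^2$, uniformly on $[0,T]$. So this equation and its adjoint are well posed in $L^2$.

Let $\psi_0$ be orthogonal to the range of the time-$T$ map. Solve $\partial_t\psi=\bar\alpha\nabla^2\psi+\mathcal V(T-t)^*\psi$ with $\psi(0)=\psi_0$. By duality $\psi(T)=0$. The group $e^{ib_1t\nabla^2}$ is unitary on every Sobolev space $H^k$, so $\tilde\psi=e^{ib_1t\nabla^2}\psi$ satisfies
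\[
\|\partial_t\tilde\psi-\nabla^2\tilde\psi\|_{L^2}\le\text{const}\cdot\|\tilde\psi\|_{H^1}.
\]
It has the required regularity on $[t_1,T]$ for every $t_1>0$. Hence $\psi(t)=0$ for $t>0$, and $\psi_0=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) By Lemma~\ref{l:ode}, only (G3) remains. Multiplication by $e^{-iK\cdot x}$ preserves the hypotheses on the $\varphi_n$, so we may work with $B$. The finite rational combinations $\varphi$ of the $\varphi_n$ form a countable dense subset of $H$. For such a $\varphi$ and an integer $T\ge1$, define the Borel set
\[
\cZ_{T,\varphi}=\{B_0\in\cZ_T:\ \Phi(S_T'(B_0)\varphi)>0\}.
\]
The set where $\Phi>0$ is open and nonempty. By Lemma~\ref{l:dense}, the countably many sets $\cZ_{T,\varphi}$ therefore cover all data with $z_\infty=0$.

If $B_0\in\cZ_{T,\varphi}$, then for small real $\tau\ne0$
\[
\Phi\big(S_T(B_0+\tau\varphi)-S_TB_0\big)=\tau^2\Phi(S_T'(B_0)\varphi)+o(\tau^2)>0.
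\]
Lemma~\ref{l:cone} shows that $B_0+\tau\varphi\notin\cZ_T$. Thus each line parallel to $\varphi$ meets $\cZ_{T,\varphi}$ in isolated points, and hence in a countable set.

Write $\varphi=\sum_{n\le k}c_n\varphi_n$ and condition on the $\xi_n$ with $n>k$. The values of $(\xi_1,\dots,\xi_k)$ that place the initial state in $\cZ_{T,\varphi}$ form a Borel set. This set meets each line parallel to $(c_1,\dots,c_k)$ in a countable set, so it has measure zero by Fubini's theorem. Summing over $T$ and $\varphi$ proves (G3).

(b) If $q\le1$, there is $K'=K+2\pi n/h\ne K$ with $|K'|\le1$. The feedback vanishes on every multiple of $e^{iK'\cdot x}$. If $|K'|<1$, the traveling wave with wavevector $K'$ is a solution for every $\rho$. If $|K'|=1$, there is a solution of modulus $(1+2b_3t)^{-1/2}$. Each of these violates (G1).

For the last assertions, $\kappa=0$ when $b_3\ge1/\sqrt3$. Let $d=1$. If $2\pi/h>1+|K|$ then $q>1$. Otherwise $|K|-2\pi/h\in[-1,1)$, and so $q\le1$. The value of $\rho_0$ is given by Lemma~\ref{l:gain}.
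\end{proof}

\section{Linear Stability Results and Obstructions}
\label{sec:lin}

Theorem~\ref{th:main} leaves open the possibility that small disturbances grow while they are carried outward. We now show that a sufficiently large gain also removes such convective instabilities. This is the counterpart for~\eqref{new} of the stability at all wavenumbers studied in~\cite{MS,PS}.

Linearize~\eqref{B} about $B=R$, treating the perturbation and its conjugate as independent. The result is the operator $\mathcal A=J(-i\nabla)+\rho\sum_j(M_j-1)$ on $X^2$, where, with $c=b_3-i$,
\[
J(Q)=\begin{pmatrix}1-i\omega-\alpha|K+Q|^2-2cR^2&-cR^2\\-\bar cR^2&1+i\omega-\bar\alpha|K-Q|^2-2\bar cR^2\end{pmatrix}.
\]
Let $f_0(Q)$ be the largest real part of an eigenvalue of $J(Q)$. Where all $|x_j|\ge h$, each $M_j$ is a plain shift, and the corresponding growth rate at wavevector $Q$ is
\[
f(Q)=f_0(Q)-\rho\sum_j(1-\cos Q_jh).
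\]

\begin{theorem}
\label{th:lin}
Let $q^2>1+\kappa R^2$. For all sufficiently large $\rho$, we have $f(Q)<0$ for every $Q\ne0$, and the spectrum of $\mathcal A$ lies in $\{\re\lambda<0\}\cup\{0\}$.
\end{theorem}

\begin{proof}
Letting $y\to0$ in Lemma~\ref{l:cubic} gives $|c|-2b_3\le\kappa$. The Hermitian part of the terms of $J$ that contain $c$ or $\bar c$ is therefore at most $\kappa R^2$. Hence
\[
f_0(Q)\le1+\kappa R^2-\min_\pm|K\pm Q|^2.
\]
So $f_0$ is negative for large $Q$ and at the nonzero points of the lattice $(2\pi/h)\Z^d$. The eigenvalues of $J(0)$ are $0$ and $-2b_3R^2$, so $f_0$ is smooth near $0$. It is even, because $J(-Q)$ is similar to $\overline{J(Q)}$. Thus $f_0(Q)=O(|Q|^2)$, and for large $\rho$ we have $f<0$ on a fixed punctured ball about $0$. Outside that ball the set where $f_0\ge0$ is compact and avoids the lattice. So $f<0$ there as well for large $\rho$.

Fix such a $\rho>\rho_0$. The set $\{\re\lambda\ge0\}\setminus\{0\}$ is connected and contains resolvent points of $\mathcal A$. If it meets the spectrum, it contains a boundary point $\lambda$ of the spectrum. There are then $y_n$ with $\|y_n\|_\infty=1$ and $(\mathcal A-\lambda)y_n\to0$. Choose $x^n$ with $|y_n(x^n)|\ge\frac12$. Along a subsequence, the coordinates $x^n_j$ are bounded for $j$ in some set $I$, and the others tend to $\pm\infty$. Translate in the latter coordinates and pass to a limit by elliptic estimates. We obtain a nonzero $y\in C_b^2$ that solves the eigenvalue equation, with $M_k$ replaced by a plain shift for $k\notin I$.

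Let $j\in I$. Form a weight $\mu$ from $\mu_j$ by replacing $\nu_1(x_k)$ with $w_\ell(x_k)$ for each $k\notin I$, where $e^\ell=1+2/N$. A shift increases $w_\ell$ by at most the factor $1+2/N$, so the proof of~\eqref{dampD} is unchanged. Also $|\nabla\mu|\le2a\mu$. Apply~\eqref{gain}, with the solution $B=R$, to the first component of $D_jy$ and to the conjugate of the second. This gives $\re\lambda\,\|D_jy\|_\mu^2\le-\sigma\|D_jy\|_\mu^2$, so $D_jy=0$.

Thus $y$ is $h$-periodic in $x_j$ for $j\in I$, and these $M_j$ may be replaced by plain shifts too. Its distributional Fourier transform then satisfies
\[
\Big[J(Q)+\rho\sum_j(e^{\pm iQ_jh}-1)-\lambda\Big]\hat y=0
\]
for some choice of signs. The matrix is smooth and invertible for every real $Q$. Hence $y=0$, a contradiction.
\end{proof}

The matrix $J$ also shows that the value $1/\sqrt3$ is a real threshold. Let $d=1$, $K=0$, $b_3<1/\sqrt3$ and $b_1=b_3+\sqrt{1+b_3^2}$. Then $b_1b_3<1$ and
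\[
\det J(Q)=(1+b_1^2)\,Q^2\Big(Q^2-\frac1{b_1b_3}\Big).
\]
Choose $h$ so that $q=2\pi/h$ satisfies $1<q^2<1/(b_1b_3)$. Then $J(q)$ has a positive eigenvalue, and the feedback vanishes on the corresponding mode. So for each $b_3<1/\sqrt3$, the condition $q>1$ does not even guarantee that some gain gives linear stability.

Finally, we explain why we departed from~\eqref{old}. That feedback vanishes on the mirror image $Re^{-iKx+i\omega t}$ of the target, so it violates (G1) for all $\rho$ and $\gamma$. A phase factor removes this obstruction, but a second one remains.

\begin{proposition}
\label{p:nogo}
Suppose that a feedback, linear or not, vanishes on $A_{TW}$ and commutes with spatial translations and with phase rotations. Suppose also that solutions of the controlled equation are unique. Then (G2) fails.
\end{proposition}

\begin{proof}
The data $B_0^n=Re^{i\pi x_1/n}$ are bounded and converge locally uniformly to $R$. For a delayed feedback, take them as constant histories. They satisfy $B(x+n\mathbf e_1)=-B(x)$, and this relation persists by symmetry and uniqueness. So none of these solutions converges locally to a nonzero constant.
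\end{proof}

\section{Conclusions}
\label{sec:con}

We have shown that a noninvasive feedback with one shift per coordinate can select any traveling wave of the CGLE from almost any bounded initial state. Like the criterion of Montgomery and Silber, Theorem~\ref{th:main} decides whether control is possible (when $b_3\ge1/\sqrt3$) and supplies a gain that works. Its conclusion is global and nonlinear, its criterion is an explicit inequality, and by Corollary~\ref{cor} no wave is excluded. The dispersion relation need not be known, since $\omega$ does not appear in the feedback.

These improvements require a change of scheme, and Proposition~\ref{p:nogo} shows that some symmetry must be broken to obtain them. They also have a cost. Our sufficient gain is much larger than the gains that give linear stability inside the tongues of~\cite{MS}, and we do not claim that it is optimal. The convergence is uniform on an expanding ball, not on all of space. The gain needed in Theorem~\ref{th:lin} depends on $K$ and may exceed $\rho_0$.

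Several questions remain open. For $b_3<1/\sqrt3$ we have not decided the range $1<q^2\le1+\kappa R^2$. It would be useful to know the smallest gain that gives global control, and whether a time delay lowers it. Finally, the identities $PM=P$ and $DM=\widetilde MD$ do not depend on the CGLE. They may therefore help to reduce the control of other periodic patterns on unbounded domains to the dynamics of a single cell.

\end{document}
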